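\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}

\newcommand{\tens}{\otimes}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mk}{\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill \vrule height6pt width6pt depth0pt}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][]{\noindent {\it Proof #1} : }{\hbox{~}\qed\smallskip}

\title{Optimal partial Markov dilations for Schur multipliers}
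\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every Markov Schur multiplier, self-adjoint or not, occurs with weight $\pi/4$
in a convex decomposition of a factorizable map, and this constant is optimal.
For arbitrary Markov maps between von Neumann algebras the optimal weight is
$64/(9\pi^2)$.
\end{abstract}

On a probability space, every Markov operator is the transition operator of a
stationary chain, and martingale arguments such as Rota's theorem rest on this
fact. On a von Neumann algebra it becomes a hypothesis, introduced by
Anantharaman-Delaroche \cite{AD} under the name of factorizability. Ricard
\cite{Ri} proved that it holds for all self-adjoint Markov Schur multipliers
(see also \cite{DJ}) and Fourier multipliers. It can fail without
self-adjointness. Haagerup and Musat \cite{HM1} characterized the factorizable
maps on matrix algebras and gave non factorizable Schur multipliers on $\M_4$;
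they also report earlier examples due to K\"ummerer. Le Merdy and Zadeh
\cite{LZ} gave a non factorizable Fourier multiplier on the group $S_3$. The
quantitative results that we know of concern particular maps or deteriorate
with the dimension. A certain channel on $\M_3$ is at distance $4/27$ from the
factorizable maps \cite{HM2}, and a Markov Schur multiplier on $\M_n$ becomes
factorizable when its off-diagonal coefficients are multiplied by $6/(n^2-n)$
\cite{DJ}.

In this note we find out how much of Ricard's theorem survives when
self-adjointness is removed. We compute the largest weight with which every
Markov Schur multiplier enters a factorizable map, and the largest possible
distance to the factorizable maps. This is done for each rank, and the first
case is Ricard's theorem. We then solve the same two problems for Fourier
multipliers and for all Markov maps. For multipliers the construction is
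classical, and the new point is that no non commutative dilation does better.

\mk

We first fix the vocabulary. Let $(M,\phi)$ and $(N,\psi)$ be von Neumann
algebras with normal faithful states. A map $u:M\to N$ is Markov if it is
normal, unital, completely positive, state preserving and intertwines the
modular groups. It then has a Markov adjoint $u^\star$, given by
$\phi(u^\star(y)x)=\psi(yu(x))$. It is factorizable if there are Markov
$*$-homomorphisms $\pi$ and $\rho$, from $M$ and $N$ into some
$(\tilde M,\tilde\phi)$, such that
$$\psi(u(x)y)=\tilde\phi(\pi(x)\rho(y))\qquad(x\in M,\ y\in N).$$
The factorizable maps on $(M,\phi)$ form a closed convex set, stable under
composition \cite[Proposition 2]{Ri}.

\begin{defi}
For a Markov map $u$, let $\kappa(u)$ be the supremum of the numbers
$c\in[0,1]$ such that $v-cu$ is completely positive for some factorizable $v$.
Let $d(u)$ be the infimum of $\|u-v\|_{cb}$ over all factorizable $v$.
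\end{defi}

For $c<1$, the condition on $c$ means that $cu+(1-c)u'$ is factorizable for
some Markov map $u'$. Hence
\begin{equation}\label{dk}
d(u)\leq 2(1-\kappa(u)),
\end{equation}
and it will be enough to bound both $\kappa$ and $d$ from below.

A tracial algebra is a von Neumann algebra with a normal faithful tracial state
$\tau$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Scalar products are linear in the
second variable. Unless another state is named, $\M_n$ carries its normalized
trace $\tr$. By \cite[Theorem 2.2]{HM1}, a map $v$ on $\M_n$ is factorizable if
and only if
\begin{equation}\label{hm}
v(x)=(\Id\tens\tau)\big(U^*(x\tens1)U\big)
\end{equation}
for a tracial algebra $N$ and a unitary $U\in\M_n\tens N$. This reduces lower
bounds on $d$ to a comparison of the norms of $L_1$ and $L_2$.

\begin{prop}\label{test}
Let $u(x)=\sum_k a_k^*xa_k$ be a Markov map on $\M_n$, let $v$ be given by
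\eqref{hm} and let $P$ be an orthogonal projection on $L_2(\M_n)$. Then
$X=(P\tens\Id)(U)$ satisfies
$$\|X\|_2^2\leq\|X\|_1\qquad\text{and}\qquad
\|u-v\|_{cb}\geq 2\Big(\sum_k\|Pa_k\|_2^2-\|X\|_2^2\Big).$$
\end{prop}

\begin{pf}
The first inequality comes from $\|X\|_2^2=\la U,X\ra$. For the second,
identify $\M_n\tens\M_n^{op}$ with $\B(L_2(\M_n))$ by letting $x\tens y$ act as
$a\mapsto xay$. For $z$ in this algebra we have
$$\la 1,(u\tens\Id)(z)1\ra=\sum_k\la a_k,za_k\ra,\qquad
\la 1,(v\tens\Id)(z)1\ra=\la U,(z\tens\Id)U\ra,$$
as one checks on $z=x\tens y$. Take $z=2P-1$, which has norm one, and subtract.
\end{pf}

\mk

We turn to Schur multipliers. Let $I$ be finite or countable, and let $\phi$ be
a faithful normal state on $\B(\ell_2^I)$ with a diagonal density. The
multiplier $M_T:(x_{ij})\mapsto(t_{ij}x_{ij})$ is Markov exactly when $T$ is a
correlation matrix, that is $t_{ij}=\la x_i,x_j\ra$ for unit vectors $x_i$. It
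is self-adjoint when $T$ is real. Suppose that
\begin{equation}\label{gram}
t_{ij}=\tau(w_i^*w_j)\qquad\text{for unitaries $w_i$ in a tracial algebra.}
\end{equation}
Then $W=\sum e_{ii}\tens w_i$ is in the centralizer of $\phi\tens\tau$, and
$\pi(x)=W^*(x\tens1)W$, $\rho(y)=y\tens1$ factorize $M_T$. Ricard's proof
obtains \eqref{gram} for real $T$ from the fermion algebra. On $\M_n$,
condition \eqref{gram} is also necessary \cite[Proposition 2.8]{HM1}.

Let $dz$ be the uniform probability on the unit sphere of $\C^r$, and put
$$\kappa_r=r\Big(\int|z_1|\,dz\Big)^2
=\frac\pi4\cdot\frac{r\,\Gamma(r)^2}{\Gamma(r+\frac12)^2},\qquad
\kappa_\infty=\frac\pi4 .$$
The sequence $\kappa_1=1$, $\kappa_2=8/9$, $\kappa_3=64/75,\dots$ decreases to
$\kappa_\infty$.

\begin{thm}\label{main}
Let $1\leq r\leq\infty$, and let $T$ be the entrywise product of a real
correlation matrix and of a correlation matrix of rank at most $r$. There is a
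factorizable Schur multiplier $M_S$ with $S\geq\kappa_rT$. In particular
$$\kappa(M_T)\geq\kappa_r\qquad\text{and}\qquad d(M_T)\leq2(1-\kappa_r).$$
For every $r$ both constants are optimal, already for finite correlation
matrices of rank at most $r$.
\end{thm}

For $r=1$ we recover Ricard's theorem. For $r=\infty$ there is no hypothesis on
$T$: the infimum of $\kappa$ over all Markov Schur multipliers is $\pi/4$, and
the supremum of $d$ is $2-\pi/2$. Recall that in $\kappa$ and $d$ the competing
factorizable maps need not be multipliers.

Optimality depends on the next inequality, which says that among complex
Gaussian series of a given variance the scalar ones have the largest $L_1$
norm. We reach that norm through the formula
\begin{equation}\label{log}
\|X\|_1=\frac1\pi\int_0^\infty\tau\log(1+t^{-2}X^*X)\,dt .
\end{equation}

\begin{prop}\label{gauss}
Let $g_1,\dots,g_r$ be independent standard complex Gaussian variables and let
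$b_1,\dots,b_r$ belong to a tracial algebra $N$. Put $X=\sum g_kb_k$ and
$\sigma^2=\sum\|b_k\|_2^2$. Then
$$\E\,\tau\log(1+X^*X)\leq\E\log(1+\sigma^2|g_1|^2)\qquad\text{and}\qquad
\E\|X\|_1\leq\frac{\sqrt\pi}2\,\sigma .$$
\end{prop}

\begin{pf}
The second inequality follows from the first, applied to $X/t$, and from
\eqref{log}. Write
$$C=\sum b_k^*b_k,\qquad D=\sum b_kb_k^*,\qquad R_t=(t+X^*X)^{-1},\qquad
\tilde R_t=(t+XX^*)^{-1},$$
and $\Lambda=\E\,\tau\log(1+X^*X)$. As $X$ is holomorphic in $g$ and
$XR_tX^*=1-t\tilde R_t$,
$$\frac{\partial}{\partial g_k}(XR_t)=b_kR_t-XR_tX^*b_kR_t
=t\tilde R_tb_kR_t .$$
The Gaussian integration by parts $\E(\bar g_kF)=\E(\partial F/\partial g_k)$
and the Cauchy-Schwarz inequality give
$$\frac1t\,\E\,\tau(X^*XR_t)=\sum_k\E\,\la\tilde R_tb_k,b_kR_t\ra
\leq\frac12\,\E\,\tau(CR_t^2+D\tilde R_t^2).$$
Integrating over $t\in[1,\infty)$, we get
\begin{equation}\label{stein}
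\Lambda\leq\frac12\,\E\,\tau(CR_1+D\tilde R_1).
\end{equation}

Now let the coefficients move with a time $y\geq0$ according to
$$b_k'=-\tfrac14(Db_k+b_kC),$$
where $C$ and $D$ are computed from the current $b_k$. This is the continuous
operator scaling of \cite{KLLR}, without its normalizing term. The equation is
polynomial, so it has a local solution in $N^r$. That solution is
$b_k(y)=A(y)b_k(0)B(y)$, where $A'=-\frac14DA$, $B'=-\frac14BC$ and
$A(0)=B(0)=1$. As $A^*A$ and $BB^*$ decrease, $A$ and $B$ are contractions, so
the solution is bounded and exists for all $y\geq0$.

Let $m(y)=\tau(C)=\tau(D)$. We have $m'=-\frac12\tau(C^2+D^2)\leq-m^2$, hence
$m(y)\leq\sigma^2/(1+\sigma^2y)$. Since $X'=-\frac14(DX+XC)$, inequality
\eqref{stein} at time $y$ yields
$$\Lambda'=2\re\,\E\,\tau(R_1X^*X')
=-\frac12\,\E\,\tau\big(D(1-\tilde R_1)+C(1-R_1)\big)\geq\Lambda-m .$$
Thus $(e^{-y}\Lambda)'\geq-e^{-y}m$. As $0\leq\Lambda\leq m\leq\sigma^2$, we
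conclude that
$$\Lambda(0)\leq\int_0^\infty\frac{\sigma^2e^{-y}}{1+\sigma^2y}\,dy
=\int_0^\infty\log(1+\sigma^2y)\,e^{-y}\,dy=\E\log(1+\sigma^2|g_1|^2).$$
\end{pf}

\begin{pf}[of Theorem \ref{main}]
The construction is the phase rounding used for Grothendieck's inequality (see
\cite{H,P}, and \cite{BOV} for the dependence on the rank). Assume first that
$T$ itself has rank at most $r$. If $r<\infty$, choose the $x_i$ in $\C^r$ and
let $Z_i=\sqrt r\,\la z,x_i\ra$ with $z$ uniform on the sphere. If $r=\infty$,
let $Z_i=\sum_k\bar g_kx_i(k)$. In both cases $\E\bar Z_iZ_j=t_{ij}$ and
$\E|Z_i|=\sqrt{\kappa_r}$. Put $w_i=Z_i/|Z_i|$ and $s_{ij}=\E\bar w_iw_j$. By
\eqref{gram}, $M_S$ is factorizable.

Fix $i,j$ and write $Z_j=t_{ij}Z_i+Z'$. The pairs $(Z_i,Z')$ and $(Z_i,-Z')$
have the same law, so $\E\bar Z_jw_i=\sqrt{\kappa_r}\,\E\bar Z_jZ_i$. Therefore
the variables $w_i-\sqrt{\kappa_r}Z_i$ are orthogonal to all the $Z_j$, and
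their Gram matrix is $S-\kappa_rT$, which is then positive. In the general
case we multiply both $S$ and $T$ entrywise by the real factor. This preserves
the inequality by Schur's product theorem, and factorizability by \cite{Ri}.

For optimality we may assume $r<\infty$. Let $L(z)=\sum z_kb_k$ with
coefficients in a tracial algebra and $\sum\|b_k\|_2^2=1$. The Gaussian vector
$g$ has the law of $|g|z$, with $z$ uniform and independent of $|g|$. So after
division by $\E|g|$, Proposition \ref{gauss} reads
$$\int\|L(z)\|_1\,dz\leq\int|z_1|\,dz=\sqrt{\kappa_r/r},\qquad\text{while}
\qquad\int\|L(z)\|_2^2\,dz=1/r .$$
Take an equidistributed sequence $(x_i)$ on the sphere. The functions
$z\mapsto\|L(z)\|_1$ and $z\mapsto\|L(z)\|_2$ are $1$-Lipschitz and bounded by
$1$. Hence the averages over $x_1,\dots,x_n$ converge to the above integrals,
uniformly in $L$ and in the algebra. Given $\eps>0$, we can therefore fix $n$
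such that, for all linear maps $L$ from $\C^r$ to a tracial algebra,
\begin{equation}\label{disc}
\frac1n\sum_{i=1}^n\|L(x_i)\|_1\leq(\sqrt{\kappa_r}+\eps)
\Big(\frac1n\sum_{i=1}^n\|L(x_i)\|_2^2\Big)^{1/2}.
\end{equation}
Let $T=(\la x_i,x_j\ra)_{i,j\leq n}$. Then $M_T(x)=\sum a_k^*xa_k$ with
$a_k=\mathrm{diag}(x_1(k),\dots,x_n(k))$, and $\sum\|a_k\|_2^2=1$. Apply
Proposition \ref{test} to the projection onto the span of the $a_k$. The
element $X$ has the form $\mathrm{diag}(L(x_i))$, so
$\|X\|_2^2\leq\|X\|_1\leq(\sqrt{\kappa_r}+\eps)\|X\|_2$. It follows that
$d(M_T)\geq2-2(\sqrt{\kappa_r}+\eps)^2$, and \eqref{dk} takes care of $\kappa$.
\end{pf}

Proposition \ref{gauss} has no real counterpart. With anticommuting symmetries
as coefficients, the ratio of the $L_1$ and $L_2$ norms of a real Gaussian
series tends to $1$, and this is the mechanism behind Ricard's theorem. In the
complex case, we have shown that the constant $4/\pi$ of Grothendieck's
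inequality for positive matrices does not drop when scalars of modulus one are
replaced by unitaries of a tracial algebra. The similar constant for arbitrary
matrices is studied in \cite{WW,BG}; we do not determine it.

\mk

Theorem \ref{main} also gives a stable version of Ricard's theorem. Real and
imaginary parts of a symbol are taken entrywise. The hypothesis below always
holds for $\theta=1$, and for $\theta=0$ it says that $T$ is real.

\begin{cor}\label{sector}
Let $T$ be a correlation matrix with $\theta\re T+i\im T\geq0$, where
$0\leq\theta\leq1$. Then
$$\kappa(M_T)\geq\frac1{1+(4/\pi-1)\theta}\qquad\text{and}\qquad
d(M_T)\leq\Big(2-\frac\pi2\Big)\theta .$$
Conversely there is an absolute constant $c>0$ such that, for every $\theta$,
some $T\in\M_6$ satisfies the hypothesis and $d(M_T)\geq c\theta$.
\end{cor}

\begin{pf}
We may assume $\theta>0$. Both $\re T$ and $T'=\re T+\frac i\theta\im T$ are
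correlation matrices, and $T=(1-\theta)\re T+\theta T'$. Let
$S'\geq\frac\pi4T'$ be given by Theorem \ref{main}. The symbol
$(1-\theta)\re T+\frac4\pi\theta S'$ dominates $T$, and it is
$1+(4/\pi-1)\theta$ times a factorizable one. The factorizable symbol
$(1-\theta)\re T+\theta S'$ gives the bound on $d$.

For the converse, take unit vectors $x_0,x_1,x_2$ with
$\la x_0,x_1\ra=i\theta$ and $x_2\perp x_0,x_1$, together with the three unit
vectors $x_{(jk)}=(x_j+x_k)/\sqrt2$, $j<k$. The Gram matrix of the first three
satisfies the hypothesis. So does the Gram matrix $T$ of all six, since the
others are real combinations of these.

Let $v$ be as in \eqref{hm} and $\delta=\|M_T-v\|_{cb}$. The $(i,j)$ entry of
$v(e_{ij})$ is $\tau(U_{ii}^*U_{jj})$, so this number is within $\delta$ of
$t_{ij}$. Write $U_{ii}=w_i|U_{ii}|$ with $w_i$ unitary. Then
$\|w_i-U_{ii}\|_1\leq\tau(1-|U_{ii}|^2)\leq\delta$, whence
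$|\tau(w_i^*w_j)-t_{ij}|\leq3\delta$. Multiplying on the left by $w_0^*$, we
may assume $w_0=1$. For $0\leq j<k\leq2$ we get
$\|w_j+w_k-\sqrt2\,w_{(jk)}\|_2^2=O(\delta)$, and so
$\|w_j^*w_k+w_k^*w_j\|_2=O(\sqrt\delta)$. For the unitary $y=-iw_1$ this
implies
$$\|y-y^*\|_2=O(\sqrt\delta),\qquad\|y+w_2^*yw_2\|_2=O(\sqrt\delta).$$
Let $s$ be the symmetry $\sgn(\re y)$, with $\sgn0=1$. By functional calculus,
$\|y-s\|_2\leq\|y-y^*\|_2$ and $|\re y-s|=\frac12|y-s|^2$. Any two projections
satisfy $|\tau(e)-\tau(f)|\leq\|e-f\|_2^2$. With $e=(1+s)/2$ and
$f=(1-w_2^*sw_2)/2$, we get
$|\tau(s)|\leq\frac14\|s+w_2^*sw_2\|_2^2=O(\delta)$. Finally
$$\theta-3\delta\leq\tau(\re y)\leq|\tau(s)|+\tfrac12\|y-s\|_2^2=O(\delta).$$
\end{pf}

So the order in $\theta$ is right, and the constants are exact for $\theta=1$.
We do not know whether they are exact for each $\theta\in(0,1)$.

\mk

One may also prescribe the map that is mixed with $M_T$. The natural choice is
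the conditional expectation onto the diagonal, as in \cite{DJ}. The weight
$6/(n^2-n)$ obtained there can be replaced by $1/2$. The proof uses CAR
operators and a fourth moment, in the manner of Haagerup and Itoh \cite{HI}.

\begin{prop}
If $S$ is a correlation matrix with $S\geq\frac12\Id$, then $M_S$ is
factorizable. The constant $\frac12$ cannot be lowered.
\end{prop}

\begin{pf}
Write $S=\frac12(T+\Id)$ with $t_{ij}=\la x_i,x_j\ra$. In the CAR algebra with
its trace, the creation operators $a_i$ of the unit vectors $x_i$ satisfy
$a_i^2=0$, $a_i^*a_i+a_ia_i^*=1$ and $\tau(a_i^*a_j)=\frac12t_{ij}$. With
independent random signs $\eps_i$, the unitaries $w_i=a_i+\eps_ia_i^*$ realize
\eqref{gram} for $S$.

Suppose now that $cT+(1-c)\Id$ is factorizable for every finite correlation
matrix $T$, where $c>0$. Let $\Omega=r^{-1/2}\{\pm1,\pm i\}^r$ and
$F=\Omega\cup\{e_1,\dots,e_r\}\subset\C^r$. Apply \eqref{gram} to the family in
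which each $x\in F$ is repeated $m$ times, and average the $m$ unitaries
attached to $x$. In a tracial ultraproduct over $m$, we obtain contractions
$y_x$ with $\tau(y_x^*y_{x'})=c\la x,x'\ra$. This forces $y_x=\sum x(k)b_k$,
where $b_k=y_{e_k}$. Averaging over $x\in\Omega$,
$$c\geq\E\|y_x\|_4^4=\frac1{r^2}\Big(\Big\|\sum b_k^*b_k\Big\|_2^2
+\Big\|\sum b_kb_k^*\Big\|_2^2-\sum\|b_k\|_4^4\Big)\geq2c^2-\frac cr .$$
Letting $r\to\infty$ gives $c\leq\frac12$.
\end{pf}

\mk

The constant $\pi/4$ is also the right one for Fourier multipliers. Let $G$ be
a countable discrete group and $L(G)$ its von Neumann algebra, with the usual
trace. A positive definite function $t$ with $t_e=1$ defines a Markov map by
$M_t(\lambda_g)=t_g\lambda_g$.

\begin{cor}
For every such $t$ there is a factorizable Fourier multiplier $M_s$ such that
$s-\frac\pi4t$ is positive definite. Hence $\kappa(M_t)\geq\pi/4$ and
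$d(M_t)\leq2-\pi/2$. Both constants are optimal, already for finite groups.
\end{cor}

\begin{pf}
Let $(Z_g)$ be the Gaussian family attached to $T=(t_{g^{-1}h})$ in the proof
of Theorem \ref{main}, and let $w_g=Z_g/|Z_g|$. The formula
$\alpha_g(Z_h)=Z_{gh}$ defines a measure preserving action of $G$. As in
\cite{Ri} we work in the crossed product. Let $\rho$ be the inclusion of
$L(G)$ in it and $\pi(x)=w_e^*\rho(x)w_e$. These maps factorize $M_s$ with
$s_g=\E\bar w_ew_g$. As $s_{g^{-1}h}=\E\bar w_gw_h$, we have already seen that
$s-\frac\pi4t$ is positive definite.

Next let $G$ be finite. We claim that $d(M_t)\geq d(M_T)$, by the usual
transference argument (compare \cite{LZ}). Let $v$ be factorized by $\pi$ and
$\rho$. Passing to the centralizer, we may assume that $\tilde M$ is tracial.
Put $s_g=\tau(v(\lambda_g)\lambda_g^*)$. The unitaries
$\pi(\lambda_g)\rho(\lambda_g)^*$ have Gram matrix $S=(s_{g^{-1}h})$, so $M_S$
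is factorizable. The trace preserving $*$-homomorphism
$J(e_{gh})=e_{gh}\tens\lambda_{g^{-1}h}$ satisfies
$$J^\star\circ(\Id\tens(M_t-v))\circ J=M_T-M_S,$$
which proves the claim.

It remains to find an orbit $(x_i)=(g\xi)_{g\in G}$ of a unit vector under a
finite unitary group for which \eqref{disc} holds with $\pi/4$ in place of
$\kappa_r$. We then take $t_g=\la\xi,g\xi\ra$. Let $G$ be the group of signed
permutations, which acts irreducibly on $\C^r$. Let $\gamma,\gamma'$ be
independent standard Gaussian vectors of $\C^r$, divided by $\sqrt r$. By the
law of large numbers for the quadratic Wasserstein distance,
$\E\min_{g\in G}|\gamma-g\gamma'|^2\to0$ as $r\to\infty$. Also $|\gamma'|\to1$
in $L_2$. So for large $r$ there is a unit vector $\xi$ with
$\E\,\mathrm{dist}(\gamma,G\xi)^2\leq\eps^2$.

Choose $z$ uniformly among the points of $G\xi$ nearest to $\gamma$. The law of
$(\gamma,z)$ is $G$-invariant, so $z$ is uniform on the orbit. By Schur's lemma
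the covariance matrices of $z$ and of $z-\gamma$ are scalar. The first is
$1/r$ and the second is at most $\eps^2/r$. For $L(z)=\sum z_kb_k$ with
$\sum\|b_k\|_2^2=1$, we thus have $\E\|L(z)\|_2^2=1/r$ and, by Proposition
\ref{gauss},
$$\E\|L(z)\|_1\leq\E\|L(\gamma)\|_1+\E\|L(z-\gamma)\|_2
\leq\Big(\frac{\sqrt\pi}2+\eps\Big)\frac1{\sqrt r}.$$
\end{pf}

\mk

Finally we leave multipliers and consider arbitrary Markov maps, for arbitrary
normal faithful states. The Gaussian variables are replaced by semicircular
ones. This costs a little in the constant, and self-adjointness no longer
helps.

\begin{thm}\label{general}
For every Markov map $u:(M,\phi)\to(N,\psi)$, the map
$$v=\sum_{k\geq0}\Big(\frac{8(k+1)}{\pi(2k+1)(2k+3)}\Big)^2\,
u\circ(u^\star\circ u)^k$$
is a factorizable Markov map. In particular
$$\kappa(u)\geq\frac{64}{9\pi^2}\qquad\text{and}\qquad
d(u)\leq2-\frac{128}{9\pi^2}.$$
Both constants are optimal, already for self-adjoint trace preserving maps on
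matrix algebras.
\end{thm}

The number $64/(9\pi^2)\approx0.7205$ is the square of the $L_1$ norm of a
standard semicircular element. It also appears in \cite{BKS}, where polar parts
of large Gaussian matrices are used for rounding. We need a free analogue of
Proposition \ref{gauss}. The functional $J_t$ in its proof is the action of the
Dyson equation; see \cite{MS,K} for determinant formulas of this kind.

\begin{prop}\label{free}
Let $s_1,\dots,s_r$ be free standard semicircular elements and let
$b_1,\dots,b_r$ belong to a tracial algebra $N$. Then $X=\sum s_k\tens b_k$
satisfies $\|X\|_1\leq\frac8{3\pi}\|X\|_2$.
\end{prop}

\begin{pf}
Replacing $b_k$ by
$\left(\begin{smallmatrix}0&b_k\\b_k^*&0\end{smallmatrix}\right)$ changes
neither norm, so we assume that the $b_k$ are self-adjoint. Let
$\eta(y)=\sum b_kyb_k$ and $\sigma^2=\tau(\eta(1))=\|X\|_2^2$. The element $X$
is $N$-valued semicircular with variance $\eta$. Thus
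$G(z)=(\tau\tens\Id)((z-X)^{-1})$ solves the Dyson equation $zG=1+\eta(G)G$
for $\im z>0$, see \cite{Sp}. As $X$ and $-X$ have the same $N$-valued
distribution, for $t>0$ we have $G(it)=-iV_t$ with
$$V_t=(\tau\tens\Id)\big(t(t^2+X^2)^{-1}\big),\qquad\text{and so}\qquad
V_t^{-1}=t+\eta(V_t).$$
For positive invertible $W\in N$, let
$$J_t(W)=\tau\big(2tW-2-2\log(tW)+W\eta(W)\big).$$
The differential of $J_t$ at $W$ is $Y\mapsto2\tau((t-W^{-1}+\eta(W))Y)$, and
it vanishes at $V_t$. Hence $J_t(V_t)$ has derivative $2\tau(V_t)-2/t$ in $t$.
The function $\tau\log(1+t^{-2}X^2)$ has the same derivative, and both tend to
$0$ at infinity, so they are equal.

Let $\lambda>0$ be a scalar and $W_y=\lambda^yV_t^{1-y}$. The function
$y\mapsto J_t(W_y)$ is convex. Indeed $\tau(W_y)$ is convex, $\tau(\log W_y)$
is affine, and
$$\tau(W_yb_kW_yb_k)=\int\lambda^{2y}(\alpha\beta)^{1-y}\,d\nu_k(\alpha,\beta),$$
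where $\nu_k$ is the joint spectral measure, at the vector $b_k$, of the left
and right multiplications by $V_t$. The derivative at $y=0$ is zero, so
$$\tau\log(1+t^{-2}X^2)=J_t(V_t)\leq J_t(\lambda)
=2t\lambda-2-2\log(t\lambda)+\sigma^2\lambda^2 .$$
Take for $\lambda$ the value of $V_t$ in the scalar case $X=\sigma s_1$. The
right-hand side is then $\tau\log(1+t^{-2}\sigma^2s_1^2)$, and \eqref{log}
gives $\|X\|_1\leq\sigma\|s_1\|_1=\frac8{3\pi}\sigma$.
\end{pf}

\begin{pf}[of Theorem \ref{general}]
Let $A=M\oplus N$ with the state $\varphi=\frac12(\phi\oplus\psi)$ and its
modular group $\sigma_t$. The map $\eta(x,y)=(u^\star(y),u(x))$ is Markov, and
$\varphi(\eta(a)b)=\varphi(a\eta(b))$. We adjoin to $A$ an $A$-valued
semicircular element with variance $\eta$, as in \cite{Sh}. Since $\varphi$ is
not a trace, we give the details.

Let $A_0$ be the weak-$*$ dense $C^*$-subalgebra of $A$ on which $\sigma_t$ is
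norm continuous. It is stable under $\eta$. Let $H$ be the Hilbert
$A_0$-bimodule generated by a vector $\xi$ with $\la\xi,a\xi\ra=\eta(a)$. On
the Fock module $A_0\oplus\bigoplus_{n\geq1}H^{\tens n}$, let $l$ be the
creation operator of $\xi$ and $s=l+l^*$. Put $B=C^*(A_0,s)$,
$\mathcal E(x)=\la1,x1\ra\in A_0$ and $\tilde\varphi=\varphi\circ\mathcal E$.
As $\eta$ commutes with $\sigma_t$, the formula
$$a_0\xi\tens a_1\xi\tens\dots\tens a_{n-1}\xi a_n\mapsto
\sigma_t(a_0)\xi\tens\sigma_t(a_1)\xi\tens\dots\tens
\sigma_t(a_{n-1})\xi\sigma_t(a_n)$$
defines isometries of the Fock module. They implement a strongly continuous
automorphism group of $B$, which extends $\sigma_t$ and fixes $s$.

For a word $x=a_0sa_1\cdots sa_n$, the relation $l^*al=\eta(a)$ gives the usual
recursions
$$\mathcal E(sx)=\sum_{x=ysz}\eta(\mathcal E(y))\,\mathcal E(z),\qquad
\mathcal E(xs)=\sum_{x=ysz}\mathcal E(y)\,\eta(\mathcal E(z)),$$
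where the sums run over the occurrences of $s$ in $x$. By the symmetry of
$\eta$, we get $\tilde\varphi(sx)=\tilde\varphi(xs)$. For analytic $a\in A_0$
we also have
$\tilde\varphi(ax)=\varphi(a\mathcal E(x))=\tilde\varphi(x\sigma_{-i}(a))$. So
$\tilde\varphi$ is a KMS state on $B$. By \cite[Section 5.3.1]{BR}, it extends
to a faithful normal state on the von Neumann algebra $\tilde A$ of its GNS
representation, with the above group as modular group. By faithfulness, the von
Neumann subalgebra generated by $A_0$ is a copy of $A$. It is invariant under
the modular group, so $\mathcal E$ extends to a normal conditional expectation
onto it. The element $s$ is in the centralizer.

Let $Q_n$ be the orthonormal polynomials of the semicircle law $\mu$, that is
$Q_n(2\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$. As $l^*l=1$, we have
$Q_n(s)1=\xi^{\tens n}$. Hence
$$\mathcal E\big(Q_m(s)\,a\,Q_n(s)\big)=\delta_{mn}\,\eta^n(a)\qquad(a\in A).$$
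In particular $\mathcal E(f(s))=\int f\,d\mu$ for bounded Borel $f$, and
$w=\sgn(s)$ is a symmetry in the centralizer. In $L_2(\mu)$ we have
$\sgn=\sum c_nQ_n$, with $c_{2k}=0$ and
$$c_{2k+1}=\frac4\pi\int_0^{\pi/2}\sin((2k+2)\vartheta)\sin\vartheta\,d\vartheta
=(-1)^k\frac{8(k+1)}{\pi(2k+1)(2k+3)} .$$
The Cauchy-Schwarz inequality for $\mathcal E$ gives
$\|\mathcal E(f(s)ah(s))\|\leq\|a\|\,\|f\|_{L_2(\mu)}\|h\|_{L_2(\mu)}$. We may
therefore sum the series, and find
$$\mathcal E(waw)=\sum_nc_n^2\,\eta^n(a),\qquad\sum_nc_n^2=1 .$$
Thus $v$ is Markov and $\mathcal E(w(x,0)w)=(0,v(x))$. For $p=(1,0)$ and
$q=(0,1)$ we get $\mathcal E(wpw)=q$ and $\mathcal E(wqw)=p$. By faithfulness
$pwp=qwq=0$, so $wpw=q$. Let $\tilde M=q\tilde Aq$ with the state
$\tilde\phi=2\tilde\varphi$. The maps $\pi(x)=w(x,0)w$ and $\rho(y)=(0,y)$ are
Markov $*$-homomorphisms into $\tilde M$, and
$\tilde\phi(\pi(x)\rho(y))=\psi(v(x)y)$. So $v$ is factorizable, and
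$v-c_1^2u$ is completely positive with $c_1=8/(3\pi)$.

We come to optimality. Fix $r$. By \cite{HT} there are self-adjoint matrices
$G_1,\dots,G_r\in\M_n$, depending on $n$, such that the trace and the norm of
each polynomial in them converge to those of the same polynomial in
$s_1,\dots,s_r$. Writing $s_k$ as a creation plus an annihilation operator on
the full Fock space shows that $\|\sum s_k^2\|\leq(\sqrt r+1)^2$. So for large
$n$ we can define
$$a_k=\frac{G_k}{\sqrt r+2}\quad(1\leq k\leq r),\qquad
a_0=\Big(1-\sum_{k=1}^ra_k^2\Big)^{1/2},\qquad u_n(x)=\sum_{k=0}^ra_kxa_k .$$
This is a self-adjoint Markov map on $\M_n$. Let $P$ be the projection onto the
span of $G_1,\dots,G_r$. Then $\sum_k\|Pa_k\|_2^2\geq r/(\sqrt r+2)^2-o(1)$.

Given a factorizable map on $\M_n$, let $X=\sum G_k\tens b_k$ be as in
Proposition \ref{test}. We have $b_k=(\tr\tens\Id)((G_k'\tens1)U)$, where
$(G_k')$ is the dual basis of $(G_k)$ in the range of $P$. As
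$\|G_k'\|_2\to1$, we get $\|b_k\|\leq2$ for large $n$. So $X$ and
$X'=\sum s_k\tens b_k$ are uniformly bounded. For each $j$, the $j$-th moments
of $X^*X$ and $X'^*X'$ differ by $o(1)$, uniformly in the algebra and in the
$b_k$. By polynomial approximation, the same holds for the $L_1$ norms and for
the $L_2$ norms of $X$ and $X'$. Proposition \ref{free} now gives
$$\|X\|_2^2\leq\|X\|_1\leq\frac8{3\pi}\|X\|_2+o(1),$$
that is $\|X\|_2^2\leq64/(9\pi^2)+o(1)$. By Proposition \ref{test},
$$\liminf_n d(u_n)\geq2\Big(\frac r{(\sqrt r+2)^2}-\frac{64}{9\pi^2}\Big).$$
Let $r\to\infty$ and use \eqref{dk}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, On ergodic theorems for free group
actions on noncommutative spaces, {\it Probab. Theory Related Fields} 135
(2006), 520--546.

\bibitem{BKS} A. S. Bandeira, C. Kennedy and A. Singer, Approximating the
little Grothendieck problem over the orthogonal and unitary groups, {\it Math.
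Program.} 160 (2016), 433--475.

\bibitem{BG} {\it Bimodule Grothendieck constants for fusion categories and
Type III factors}, preprint, arXiv:2612.10373.

\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator algebras and quantum
statistical mechanics 2}, second edition, Springer, 1997.

\bibitem{BOV} J. Bri\"et, F. M. de Oliveira Filho and F. Vallentin, The
positive semidefinite Grothendieck problem with rank constraint, {\it
Proceedings of ICALP} (2010), 31--42.

\bibitem{DJ} K. Dykema and K. Juschenko, Matrices of unitary moments, {\it
Math. Scand.} 109 (2011), 225--239.

\bibitem{H} U. Haagerup, A new upper bound for the complex Grothendieck
constant, {\it Israel J. Math.} 60 (1987), 199--224.

\bibitem{HI} U. Haagerup and T. Itoh, Grothendieck type norms for bilinear
forms on $C^*$-algebras, {\it J. Operator Theory} 34 (1995), 263--283.

\bibitem{HM1} U. Haagerup and M. Musat, Factorization and dilation problems for
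completely positive maps on von Neumann algebras, {\it Comm. Math. Phys.} 303
(2011), 555--594.

\bibitem{HM2} U. Haagerup and M. Musat, An asymptotic property of factorizable
completely positive maps and the Connes embedding problem, {\it Comm. Math.
Phys.} 338 (2015), 721--752.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random
matrices: $\mathrm{Ext}(C^*_{red}(F_2))$ is not a group, {\it Ann. of Math.}
162 (2005), 711--775.

\bibitem{K} V. Kargin, Fuglede--Kadison determinants of shifted matrix
semicircles, arXiv:2610.15180.

\bibitem{KLLR} T. C. Kwok, L. C. Lau, Y. T. Lee and A. Ramachandran, The
Paulsen problem, continuous operator scaling, and smoothed analysis, {\it
Proceedings of STOC} (2018), 182--189.

\bibitem{LZ} C. Le Merdy and S. Zadeh, Absolute dilation of Fourier
multipliers, arXiv:2502.18011.

\bibitem{MS} T. Mai and R. Speicher, Fuglede-Kadison determinants of
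matrix-valued semicircular elements and capacity estimates, arXiv:2406.15922.

\bibitem{P} G. Pisier, Grothendieck's theorem, past and present, {\it Bull.
Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{Ri} \'E. Ricard, A Markov dilation for self-adjoint Schur multipliers,
{\it Proc. Amer. Math. Soc.} 136 (2008), 4365--4372.

\bibitem{Sh} D. Shlyakhtenko, $A$-valued semicircular systems, {\it J. Funct.
Anal.} 166 (1999), 1--47.

\bibitem{Sp} R. Speicher, Combinatorial theory of the free product with
amalgamation and operator-valued free probability theory, {\it Mem. Amer. Math.
Soc.} 132 (1998), no. 627.

\bibitem{WW} J. Wan and J. Wu, Bimodule Grothendieck inequalities,
arXiv:2611.40379.

\end{thebibliography}

\end{document}
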